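\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\K}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\DeclareMathOperator{\m}{mod}
\DeclareMathOperator{\sm}{\underline{mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
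\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\title[Prescribed cluster combinatorics from gluing]{$n$-cluster tilting modules with prescribed cluster combinatorics from gluing chains of triangular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every finite acyclic quiver $Q$ and every sufficiently large $n$ we construct a finite-dimensional algebra whose basic $n$-cluster tilting modules are in bijection with the basic $n$-cluster tilting objects of the $n$-Calabi--Yau cluster category of $Q$. For non-Dynkin $Q$ these algebras are free of the periodicity which governs the representation-finite and the selfinjective case. More generally, we realise the $n$-cluster tilting theory of the derived category of any corner of a triangular fractionally Calabi--Yau algebra. This class contains all triangular monomial algebras, all incidence algebras and all Beilinson algebras. We glue finite pieces of repetitive categories along slices, which may be wild, and then pass to an orbit category. The main step is the construction of pieces which undo the action of the Serre functor.
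\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $\K$ be an algebraically closed field and $\La$ a finite-dimensional $\K$-algebra. A module $M\in\m\La$ is \emph{$n$-cluster tilting} \cite{Iya} if
\[\add M=\{X\mid \Ext^{1\sim n-1}_\La(X,M)=0\}=\{X\mid \Ext^{1\sim n-1}_\La(M,X)=0\},\]
where $\Ext^{1\sim n-1}=\bigoplus_{0<i<n}\Ext^i$. For $n=1$ there is at most one basic such module. For $n\geq2$ there can be many, and the way in which they share summands is a combinatorial invariant of $\La$. We ask which combinatorics can occur.

All $n$-cluster tilting modules contain the $\tau_n$-orbits of the injective modules. By Iyama--Solberg \cite{IS}, the remaining summands are controlled by a triangulated category, the reduction of $\m\La$ at these orbits. In the two best understood cases this category is severely restricted. If $\La$ is representation-finite, it has finitely many indecomposable objects. If $\La$ is selfinjective and has an $n$-cluster tilting module, then every module has syzygies of bounded dimension, by Erdmann--Holm \cite{EH}. There are only finitely many rigid modules of each dimension, so in both cases the shift functor has finite orbits on $n$-cluster tilting objects.

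The basic examples of cluster theory behave differently. For an acyclic quiver $Q$ let $\bS$ be the Serre functor of $\Db(\K Q)$ and $\bS_n=\bS[-n]$. The cluster category $\cC_n(Q)=\Db(\K Q)/\bS_n$ is an $n$-Calabi--Yau triangulated category \cite{Kel}. If $Q$ is not of Dynkin type, the shift has an infinite orbit on its $n$-cluster tilting objects.

\begin{question}\label{q:main}
Is there an algebra whose $n$-cluster tilting modules are classified by the $n$-cluster tilting objects of $\cC_n(Q)$?
\end{question}

\subsection{Previous work}
Vaso characterised $n$-cluster tilting modules over representation-directed algebras \cite{Vas19} and glued such algebras along subquivers of type $A$ \cite{Vas18}. In \cite{Vas20} he glued infinitely many of them and returned to finite-dimensional algebras by the covering theory of Darp\"o--Iyama \cite{DI}. We take this overall plan from \cite{Vas20}. The algebras obtained there are representation-finite.

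Darp\"o and Iyama apply their theory to repetitive categories, in particular to those of fractionally Calabi--Yau algebras. The resulting algebras are selfinjective, as are the preprojective algebras of \cite{GLS}. Marczinzik and Vaso \cite{MV} showed that the bound of Erdmann--Holm on syzygies fails for algebras which are not selfinjective. Acyclic cluster combinatorics is known to appear in proper Frobenius subcategories of module categories \cite{BIRS}, and among certain tilting modules over replicated algebras \cite{ABST}. Question \ref{q:main} requires control over the whole module category.

\subsection{The results of this paper}
We answer Question \ref{q:main} for all $Q$, provided that $n$ is large.

\begin{theorem}\label{thm:quivers}
Let $Q$ be a finite acyclic quiver. For every sufficiently large $n$ there are a finite-dimensional algebra $\La$ and a bijection between the isomorphism classes of basic $n$-cluster tilting $\La$-modules and those of basic $n$-cluster tilting objects of $\cC_n(Q)$.
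\end{theorem}

\subsubsection{A motivating example}
The repetitive category of $\K Q$ is a chain of copies of $\K Q$, and its stable module category is $\Db(\K Q)$. Passing from one copy to the next acts as $\bS[1]$. Every $n$-cluster tilting subcategory of $\Db(\K Q)$ is invariant under $\bS_n$, so we would like to divide the chain by a translation which acts as a power of $\bS_n$. If $Q$ is not of Dynkin type, no translation does so.

We construct a second kind of link, across which the passage acts as $\bS^{-1}[1]$, up to a power of $\bS_n$. Since
\begin{equation}\label{eq:balance}
(\bS^{-1}[1])^{n+1}\,(\bS[1])^{n-1}\cong\bS_n^{-2},
\end{equation}
a periodic chain with both kinds of link in the right proportion has the translation that we want.

\subsubsection{The general situation}
An algebra is \emph{triangular} if it is basic and its quiver is acyclic. We call a triangular algebra $\Gamma$ \emph{fractionally Calabi--Yau} if $\bS^\ell\Gamma\cong\Gamma[m]$ in $\Db(\Gamma)$ for some $\ell>0$ and some $m$; thus a twist is allowed. A \emph{corner} of $\Gamma$ is an algebra $e\Gamma e$, where $e\neq0$ is an idempotent.

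\begin{theorem}\label{thm:main}
Let $A$ be a corner of a triangular fractionally Calabi--Yau algebra with $s$ simple modules, and let $n\geq2(2s+3)^2$. Then there are a finite-dimensional algebra $\La$ and a bijection between
\begin{enumerate}[label=\textup{(\alph*)}]
\item $n$-cluster tilting subcategories $\cU\subseteq\Db(A)$ with finitely many $\bS_n$-orbits of indecomposable objects, and
\item isomorphism classes of basic $n$-cluster tilting $\La$-modules.
\end{enumerate}
It has the form $\cU\mapsto M_0\oplus\bigoplus_{\mathcal O}M_{\mathcal O}$, where $\mathcal O$ runs through the $\bS_n$-orbits in $\cU$. The module $M_0$ does not depend on $\cU$. The module $M_{\mathcal O}$ is the direct sum of one periodic $\tau_n$-orbit, and it depends only on $\mathcal O$ and determines $\mathcal O$.
\end{theorem}

In particular, exchanging one $\bS_n$-orbit corresponds to exchanging one $\tau_n$-orbit. A corner of a fractionally Calabi--Yau algebra is usually far from being fractionally Calabi--Yau: Theorem \ref{thm:main} applies to every triangular monomial algebra, to every finite poset, and to $\Db(\operatorname{coh}\mathbb P^d)$. Our method needs $n$ to be large, and it does not decide Question \ref{q:main} for small $n$, such as $n=2$.

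Section \ref{sec:prelim} contains the preliminaries. In Section \ref{sec:gluing} we define reversible algebras, cut blocks out of them and glue the blocks into chains. In Section \ref{sec:reduction} we compute the reduction of the module category of a chain. In Section \ref{sec:applications} we show, by deleting one vertex at a time, that the algebras of Theorem \ref{thm:main} are reversible, and we prove that theorem. Section \ref{sec:examples} contains the examples and the proof of Theorem \ref{thm:quivers}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Background and notation}
We write $D=\Hom_\K(-,\K)$. An \emph{ordered category} is a $\K$-linear category $\cL$ whose objects, called \emph{vertices}, are ordered like an interval of $\ZZ$, subject to the following conditions: $\cL(x,x)=\K$, $\cL(x,y)=0$ for $x>y$, and the functors $P(x)=\cL(-,x)$ and $I(x)=D\cL(x,-)$ are finite-dimensional. Modules are finite-dimensional contravariant functors, $S(x)$ is the simple module at $x$, and $\Db(\cL)=\Db(\m\cL)$. We view a triangular algebra as a finite ordered category by choosing a suitable order. Its corners are its full subcategories. The Serre functor of any triangulated category is denoted by $\bS$, and $\bS_n=\bS[-n]$.

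For modules or sets of vertices, $U<V$ means that every vertex in the support of $U$ is smaller than every vertex in the support of $V$. For an interval $J$ we write $U\leq J$ if $U$ vanishes at all $x>J$, and we define $U\geq J$ dually. A minimal projective resolution of $U$ involves no vertex beyond $\max\supp U$. This fact and its dual give the following.
\begin{enumerate}[label=(E\arabic*)]
\item For an interval $J$, the functor $\Db(J)\to\Db(\cL)$ is fully faithful. Its image consists of the complexes with cohomology supported in $J$.
\item If $U<V$, then $\Ext^i_\cL(U,V)=0$ for all $i\geq0$.
\item If $U\leq J$ and $V\geq J$, then $\Ext^i_\cL(U,V)\cong\Ext^i_J(U|_J,V|_J)$ for all $i$.
\end{enumerate}
We also use a standard fact on thick subcategories $\cP,\cI$ of a triangulated category.
\begin{enumerate}[label=(E\arabic*),start=4]
\item If $\Hom(\cP,\cI)=0$, then the Verdier quotient functor which kills $\cP$ and $\cI$ is fully faithful on the objects $X$ with $\Hom(\cP,X)=0=\Hom(X,\cI)$.
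\end{enumerate}

A \emph{cut} is a finite interval $\Si$ such that $\cL(x,y)=0$ whenever $x<\Si<y$. Thus $P(y)\geq\Si$ for $y>\Si$, and $I(x)\leq\Si$ for $x<\Si$.

\begin{lemma}\label{lem:cut}
Let $\Si$ be a cut. The quotient of $\Db(\cL)$ by all $P(y)$ with $y>\Si$ and all $I(x)$ with $x<\Si$ is equivalent to $\Db(\Si)$. Let $\pi_\Si\colon\Db(\cL)\to\Db(\Si)$ be the quotient functor. For a module $W\geq\Si$, the object $\pi_\Si W$ is the cone of a morphism $P\to W$, where $P$ is a bounded complex of sums of modules $P(y)$ with $\Si<y\leq\max\supp W$. The dual statement holds for $W\leq\Si$.
\end{lemma}

\begin{proof}
By (E4), $\Db(\Si)$ embeds in the quotient. Suppose that the largest vertex $y$ in the support of the cohomology of a complex $W$ satisfies $y>\Si$. There is a morphism from a sum of shifts of $P(y)$ to $W$ which is a quasi-isomorphism at $y$. Passing to its cone removes $y$ from the support and adds no vertex smaller than $\Si$. Repeat this step and its dual.
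\end{proof}

The \emph{repetitive category} $\widehat A$ of a triangular algebra $A$ is the union of copies of $A$ indexed by $\ZZ$, called \emph{layers}, in which consecutive layers are linked by the bimodule $DA$. We order it layer by layer. The translation $\nu$ to the next layer satisfies $I(x)=P(\nu x)$. A \emph{slice} of $\widehat A$ is an interval with as many vertices as $A$. Each slice $\Si$ is a cut, and $\pi_\Si$ induces Happel's equivalence $\sm\widehat A\simeq\Db(\Si)$ \cite{Hap}. On this category $\nu\cong\bS[1]$.

\subsection{Strands and reduction}
Let $n\geq2$, $\tau_n=\tau\Omega^{n-1}$ and $\tau_n^-=\tau^-\Omega^{-(n-1)}$. By \cite[Theorems 1.4.1 and 1.5]{Iya}, if $X$ is indecomposable and noninjective and $\Ext^{1\sim n-1}(I(z),X)=0$ for all $z$, then
\begin{equation}\label{eq:AR}
\tau_n\tau_n^-X\cong X\quad\text{and}\quad \Ext^i(\tau_n^-X,-)\cong D\Ext^{n-i}(-,X)\text{ for }0<i<n.
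\end{equation}

\begin{definition}
A \emph{strand} is a sequence $Y_0,\dots,Y_j$ of indecomposable modules, with $j\geq1$, such that $Y_0$ is projective, $Y_j$ is injective and $\tau_nY_{t+1}\cong Y_t$ for all $t$. An ordered category $\cL$ is \emph{stranded} if there is a subcategory $\cM=\add\cM$ of $\m\cL$ such that
\begin{enumerate}[label=(\roman*)]
\item $\cM$ contains all projective and all injective modules, and $\Ext^{1\sim n-1}(\cM,\cM)=0$;
\item each indecomposable module in $\cM$ is projective-injective or lies on a strand contained in $\cM$;
\item each vertex lies in the support of only finitely many indecomposable modules in $\cM$.
\end{enumerate}
\end{definition}

In this case $\cM=\cM(\cL)$ is the additive closure of the $\tau_n$-orbits of the injective modules, so it is contained in every $n$-cluster tilting subcategory. It is $n$-precluster tilting in the sense of \cite{IS}. For $W\in\m\cL$ let $HW=\Hom(-,W)|_\cM$, a finite-dimensional $\cM$-module.

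\begin{proposition}\cite[Section 3 and Theorem 4.7]{IS}\label{prop:IS}
Let $\cL$ be stranded.
\begin{enumerate}[label=(\alph*)]
\item The conditions $\Ext^{1\sim n-1}(X,\cM)=0$ and $\Ext^{1\sim n-1}(\cM,X)=0$ define the same subcategory $\cZ=\cZ(\cL)$ of $\m\cL$. It is a Frobenius category with projective objects $\cM$. In its stable category $\cT=\cT(\cL)$ we have $\Hom_\cT(X,Y[i])\cong\Ext^i_\cL(X,Y)$ for $0<i<n$.
\item The category $\cM$ is Iwanaga--Gorenstein, and $H$ identifies $\cZ$ with its maximal Cohen--Macaulay modules. Hence $\cT\simeq\Db(\cM)/\mathrm K^{\mathrm b}(\operatorname{proj}\cM)$ by \cite{Buc}.
\end{enumerate}
\end{proposition}

The quoted results are stated for algebras. Their proofs apply without change to locally bounded categories, since by (iii) the category $\cM$ is locally bounded and functorially finite.

Let $X\in\cZ$ have minimal projective resolution $Q_\bullet$. Dualising $\Hom(Q_\bullet,-)$ gives an exact sequence of $\cM$-modules
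\begin{equation}\label{eq:star}
0\to H(\tau_nX)\to D\Hom(Q_n,-)\to\dots\to D\Hom(Q_0,-)\to D\Hom(X,-)\to0.
\end{equation}
The modules $D\Hom(Q_i,-)$ are projective and injective, and the Serre functor of $\cT$ is the Nakayama functor of $\cM$ followed by $[-1]$. Hence
\begin{equation}\label{eq:serre}
\tau_nX\cong\bS_nX\quad\text{in }\cT.
\end{equation}

\section{Gluing chains of blocks}\label{sec:gluing}

From now on we fix integers $g\geq1$ and $n\geq2(g+2)^2$, and we set $a=2g+2$. Note that
\begin{equation}\label{eq:numbers}
n-g>(a+1)(g+1),\qquad n>2a,\qquad a-g>g+1 .
\end{equation}
A triangular algebra is \emph{small} if all slices of its repetitive category, for every choice of order, have global dimension at most $g$.

\subsection{Reversible algebras}

\begin{definition}\label{def:reversible}
A small algebra $C$ is \emph{reversible} if there is a stranded category $\cK$ with the following properties.
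\begin{enumerate}[label=(R\arabic*)]
\item An initial interval $\cK^-$ of $\cK$ is identified with the layers $\leq4n$ of $\widehat C$, and a disjoint final interval $\cK^+$ is identified with the layers $\geq-4n$. The last layer of $\cK^-$ and the first layer of $\cK^+$ are cuts. All modules on strands vanish on $\cK^-$ and $\cK^+$.
\item There are triangle equivalences $\lambda^\pm\colon\sm\widehat C\to\cT(\cK)$ with $\lambda^\pm W\cong W$ for every module $W$ supported in $\cK^\pm$.
\item There is $j\geq2$ such that $\lambda^+S(x)\cong\bS^{-1}\bS_n^{-j}\lambda^-S(x)[1]$ for all vertices $x$ of $\widehat C$.
\end{enumerate}
\end{definition}

Condition (R2) makes sense because modules supported in $\cK^\pm$ belong to $\cZ(\cK)$ by (E2). Reversibility does not depend on the order of $C$, since the layers of $\cK^\pm$ can be reordered.

\subsection{Blocks}\label{subsec:blocks}
Let $A$ be small and let $\Si$ be a slice of $\widehat A$. A \emph{block} for $\Si$ will be a finite ordered category $B$ with an initial interval $\Si^-$ and a disjoint final interval $\Si^+$, both identified with $\Si$. It comes with a set $\cM_B$ of indecomposable $B$-modules. There are two kinds of block.

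The \emph{plain block} is the interval $\Si\cup\nu\Si$ of $\widehat A$, with $\cM_B=\{P(\nu x)\mid x\in\Si\}$.

For the second kind, suppose that $A$ is obtained from a reversible algebra $C$ by deleting a vertex $v$. We regard $v$ as a vertex of layer $0$ of $\widehat C$. The vertices strictly between $\nu^{-1}v$ and $v$ form a slice $\Si$ of $\widehat A$. Let $\Si^\pm$ be its copies in $\cK^\pm$. The \emph{reversing block} $B=B(C,v)$ is the interval of $\cK$ which begins with $\Si^-$ and ends with $\Si^+$. In the rest of this subsection we study it inside $\cK$.

The block begins and ends with the slices
\[C^-=\Si^-\cup\{v\}\subseteq\cK^-\qquad\text{and}\qquad C^+=\{\nu^{-1}v\}\cup\Si^+\subseteq\cK^+\]
of $\widehat C$. Let $R=P(v)/\soc P(v)$, formed in $\cK^-$, and $I=\rad P(v)$, formed in $\cK^+$. Then $R$ is the projective $C^-$-module at $v$, and $I$ is the injective $C^+$-module at $\nu^{-1}v$. In $\cT(\cK)$ we have $R\cong\lambda^-S(\nu^{-1}v)[1]$ and $I\cong\lambda^+S(v)[-1]\cong\bS\lambda^+S(\nu^{-1}v)$. So (R3) gives $I\cong\bS_n^{-j}R$.

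We represent each indecomposable object of $\cT(\cK)$ by an indecomposable module. Fix $x\in\Si$ and define
\begin{align*}
Y_t&=\bS_n^{-t}R &&(0\leq t\leq j),\\
X_e&=\Omega^{-e-1}S(\nu^{-1}x),\text{ formed in }\cK^- &&(a\leq e\leq n+1-a),\\
W_t&=\bS_n^{-t}X_{n+1-a} &&(0\leq t\leq j-1).
\end{align*}
The modules $Y_t$ will become a new strand from $R$ to $I$. The modules $X_e$ and $W_t$ will carry $S(x)$ through the block. We have $X_e\cong\bS^{-1}\lambda^-S(x)[e]$, and therefore (R3) gives
\begin{equation}\label{eq:last}
W_{j-1}\cong\bS\lambda^+S(x)[-a]\cong\Omega^{a+1}S(\nu x),\text{ formed in }\cK^+.
\end{equation}
Let $\cN$ be the additive closure of $\cM(\cK)$ and $Y_0,\dots,Y_j$.

The equivalences $\Db(C^\pm)\simeq\cT(\cK)$ give two t-structures $(\cT_\pm^{\leq0},\cT_\pm^{\geq0})$ on $\cT(\cK)$. Since $C$ is small, both satisfy
\begin{equation}\label{eq:t}
\bS^{-1}\cT_\pm^{\leq0}\subseteq\cT_\pm^{\leq g},\qquad \bS\cT_\pm^{\geq0}\subseteq\cT_\pm^{\geq-g},\qquad \Hom(\cT_\pm^{\geq0},\cT_\pm^{\leq-g-1})=0.
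\end{equation}

\begin{lemma}\label{lem:rigid}
We have $\Ext_\cK^{1\sim n-1}(\cN,U)=0=\Ext_\cK^{1\sim n-1}(U,\cN)$ whenever $U\in\cN$, $U=X_e$ or $U=W_t$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:IS}(a) and Serre duality, it suffices to show that $\Hom(U,\bS_n^uR[i])=0$ for $U=R$ and $U=X_e$, for all $u\in\ZZ$ and $0<i<n$.

For $U=R$ and $u\leq0$ this holds because $R$ is projective over $C^-$ and $\bS_n^uR\in\cT_-^{\leq0}$. The case $u>0$ follows by Serre duality.

Let $U=X_e$, and note that $g\leq e\leq n-g$. For $u=0$ the space is dual to $\Hom(R[i],S(x)[e])$, which vanishes since $x\neq v$. For $u>0$ we have $X_e\in\cT_-^{\leq0}$. Since $\bS R$ is a $C^-$-module, we also have $\bS_n^uR[i]\in\cT_-^{\geq1}$. For $u=-t<0$ the space equals $\Hom(S(x),\bS^{1-t}R[tn+i-e])$. This vanishes by \eqref{eq:t}, because $(t-1)g-tn-i+e<-g$.
\end{proof}

Call a $\K$-linear $\cK$-module \emph{left-free} if the terms $Q_0,\dots,Q_n$ of its minimal projective resolution are sums of modules $P(z)$ with $z>C^-$. Define \emph{right-free} dually, using modules $I(z)$ with $z<C^+$. By (R1), the modules on strands of $\cK$ are both left-free and right-free.

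\begin{lemma}\label{lem:position}
\begin{enumerate}[label=(\alph*)]
\item We have $Y_t\geq\nu^{a+1}C^-$ for $t\geq1$, and $Y_t$ is left-free for $t\geq2$. Dually, $Y_t\leq\nu^{-a-1}C^+$ for $t\leq j-1$, and $Y_t$ is right-free for $t\leq j-2$.
\item The modules $X_e$ and $W_t$ lie strictly between $C^-$ and $C^+$. Each $X_e$ is right-free, and $W_t$ is left-free for $t\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W\in\cZ(\cK)$ be indecomposable and nonprojective, with $W\in\cT_-^{\leq-b}$. Let $0\leq p\leq n$ and $z\leq\nu^pC^-$. For $0\leq i\leq n$ the module $\Omega^{1-i}S(z)$ is supported in $\cK^-$, so
\[\Ext^i_\cK(W,S(z))\cong\Ext^1_\cK(W,\Omega^{1-i}S(z))\cong\Hom_\cT(W,S(z)[i]).\]
Since $\nu\cong\bS[1]$, we have $S(z)\in\cT_-^{\geq-p(g+1)}$. If $b>p(g+1)$, it follows that the top of $W$ lies beyond the cut $\nu^pC^-$, and so $W\geq\nu^pC^-$. Taking $p=0$, we see that $W$ is left-free if $b>n$. The dual statements hold for $W\in\cT_+^{\geq b}$.

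Now \eqref{eq:last} and \eqref{eq:t} give
\begin{gather*}
Y_t\in\cT_-^{\leq-t(n-g)}\cap\cT_+^{\geq(j-t)(n-g)},\qquad X_e\in\cT_-^{\leq g-e},\\
W_t\in\cT_-^{\leq g+a-n-1-t(n-g)}\cap\cT_+^{\geq a-g}.
\end{gather*}
Moreover, $X_e$ and the first $n+1$ terms of its minimal injective resolution are supported in $\cK^-$. The assertions follow from \eqref{eq:numbers}.
\end{proof}

We define $\cM_B$ to be the set of indecomposable modules in $\cN$ which are supported in $B$. By Lemma \ref{lem:position} it consists of the modules on strands of $\cK$, the modules $Y_t$, and the modules $P(z)$ with $z\in B$ and $z>C^-$.

\begin{lemma}\label{lem:gldim}
The endomorphism algebra of the direct sum of the modules in $\cM_B$ has finite global dimension.
\end{lemma}

\begin{proof}
Each second syzygy over this algebra is the restriction of $\Hom(-,U)$ to $\cM_B$ for some $B$-module $U$. We resolve $U$ by right $\cN$-approximations, and we claim that the kernels eventually lie to the left of $B$.

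For the first $n-1$ steps take minimal approximations. By dimension shifting, the kernel then belongs to $\cZ(\cK)$. Given a kernel $U_i\in\cZ(\cK)$, choose a minimal right $\add\{Y_0,\dots,Y_j\}$-approximation $Y\to U_i$ in $\cT(\cK)$, lift it to $\cZ(\cK)$, and add a minimal right $\cM(\cK)$-approximation. This is a right $\cN$-approximation. Its kernel $U_{i+1}$ lies in $\cZ(\cK)$ and fits into a triangle $U_{i+1}\to Y\to U_i$.

For $e\geq0$ and $u\geq t$, the space $\Hom_\cT(Y_u,Y_t[-e])$ is $\K$ if $u=t$ and $e=0$, and is zero otherwise. Let $t$ be maximal such that $\Hom_\cT(Y_t,U_i[-e])\neq0$ for some $e\geq0$. Then $Y\in\add\{Y_0,\dots,Y_t\}$, and $\Hom_\cT(Y_t,Y)\to\Hom_\cT(Y_t,U_i)$ is bijective by minimality. Hence
\[\Hom_\cT(Y_u,U_{i+1}[-e])\cong\Hom_\cT(Y_u,U_i[-e-1])\quad\text{for }u\geq t,\ e\geq0.\]
In $\cT(\cK)\simeq\Db(C)$ these spaces vanish for large $e$. So $t$ drops after finitely many steps, and eventually no such $t$ exists. From then on, $U_{i+e}$ represents $U_i[-e]$ and has no summands in $\cM(\cK)$ for $e\geq1$. Write $U_i\cong\lambda^-U'$. For large $e$ the syzygy $\Omega^eU'$ is supported in $\cK^-$, to the left of $B$. Then $U_{i+e}\cong\Omega^eU'$ by (R2), and the claim follows.

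All kernels are $\leq\Si^+$, so no $P(z)$ with $z>B$ occurs in the resolution. The other indecomposable modules of $\cN$ outside $\cM_B$ are the $P(z)=I(\nu^{-1}z)$ with $z\leq C^-$, and these receive no nonzero morphism from a $B$-module. Applying $\Hom(\cM_B,-)$ therefore gives a finite projective resolution.
\end{proof}

For the plain block the conclusion of Lemma \ref{lem:gldim} is clear, since the endomorphism algebra is $\Si$.

\subsection{Chains}

\begin{definition}
Let $(B_c)_{c\in\ZZ}$ be plain or reversing blocks for the same slice $\Si$. Their \emph{chain} is the ordered category $\cL$ obtained by identifying the final copy of $\Si$ in $B_c$ with the initial copy in $B_{c+1}$, with no nonzero morphisms between vertices which do not lie in a common block. The identified copy is a cut, denoted by $\Si_c$. The chain is \emph{compatible} if
\[\Ext^i_\Si(I|_\Si,R'|_\Si)=0\quad\text{for all }i>0\]
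whenever a reversing block with module $I$ is immediately followed by a reversing block with module $R'$.
\end{definition}

When two copies of $B(C,v)$ are adjacent, the chain looks near their common cut like $\widehat C$ with the socle of $P(v)$ factored out. This is the classical rejection of a projective-injective module of Drozd and Kirichenko.

\begin{proposition}\label{prop:chain}
A compatible chain $\cL$ is stranded, and $\cM(\cL)=\add\bigcup_c\cM_{B_c}$. Moreover,
\begin{equation}\label{eq:forward}
\Ext^i_\cL(\cM_{B_c},\cM_{B_{c'}})=0\quad\text{for }c<c'\text{ and all }i>0.
\end{equation}
In each reversing block, the modules $X_e$ and $W_t$ belong to $\cZ(\cL)$, and $\tau_nW_{t+1}\cong W_t$ over $\cL$.
\end{proposition}

\begin{proof}
If $z\in B\setminus\Si^-$, then the projective $\cL$-module at $z$ is the projective $B$-module at $z$. For a reversing block this is $R$ when $z$ is the last vertex of $C^-$, and it is the projective $\cK$-module at $z$ otherwise. The dual holds for injective modules. Hence $\bigcup_c\cM_{B_c}$ contains all indecomposable projective and injective $\cL$-modules. Each of its members is projective-injective, or lies on a strand of some $\cK$, or is some $Y_t$.

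To prove \eqref{eq:forward}, let $Y\in\cM_{B_c}$ be nonprojective and $Y'\in\cM_{B_{c'}}$ noninjective. By Lemma \ref{lem:position} we have $Y<Y'$, unless the blocks are adjacent, $Y=I$ and $Y'=R'$. So \eqref{eq:forward} follows from (E2), (E3) and compatibility.

Next we compare $\tau_n$ over $\cK$ and over $\cL$. Let $W$ be a left-free $B$-module whose translate $U=\tau_nW$ over $\cK$ is a $B$-module with $U<\Si^+$. The terms $Q_0,\dots,Q_n$ are $B$-modules, so they also begin the minimal projective resolution of $W$ over $\cL$. The top of $Q_n$ is the socle of $U$, which avoids $\Si^+$. Hence the translate of $W$ over $\cL$ is supported in $B$. On $B$ both translates are the dual of the cokernel of $\Hom(Q_{n-1},P(-))\to\Hom(Q_n,P(-))$, so they agree.

Thus the strands of $\cK$ remain strands over $\cL$, and over $\cL$ we have $\tau_nW_{t+1}\cong W_t$ for $t\geq0$ and $\tau_nY_{t+1}\cong Y_t$ for $t\geq1$. Since $j\geq2$, the module $R$ is right-free, and the dual argument gives $\tau_n^-R\cong Y_1$.

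Within a block, $\Ext^{1\sim n-1}$ is computed by (E1) and Lemma \ref{lem:rigid}. There is no $\Ext^{1\sim n-1}$ from a left-free module to a module of an earlier block, and none from a module of a later block to a right-free module. Together with \eqref{eq:forward}, this shows that $\Ext^{1\sim n-1}_\cL(I(z),R)=0$ for all $z$. So \eqref{eq:AR} applies to $R$. It gives $\tau_nY_1\cong R$, so that $Y_0,\dots,Y_j$ is a strand. With \eqref{eq:forward}, it also gives $\Ext^{1\sim n-1}(Y_1,\cM_{B'})=0$ for every earlier block $B'$. All other modules in $\cM_B$ are projective or left-free. Hence $\cL$ is stranded.

Finally, Lemmas \ref{lem:rigid} and \ref{lem:position}(b) and (E2) give $\Ext^{1\sim n-1}(\cM(\cL),X_e)=0$ and, for $t\geq1$, $\Ext^{1\sim n-1}(W_t,\cM(\cL))=0$. Recall that $W_0=X_{n+1-a}$.
\end{proof}

\section{The reduction of the module category of a chain}\label{sec:reduction}

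Let $\cL$ be a compatible chain and $\cM=\cM(\cL)$. We view $\cT=\cT(\cL)$ as a quotient of $\Db(\cM)$, so that every $\cL$-module $W$ gives an object $HW$ of $\cT$.

\subsection{The functor attached to a cut}
Let $\cM_{\leq c}$ and $\cM_{>c}$ be the parts of $\cM$ coming from the blocks $B_{c'}$ with $c'\leq c$ and $c'>c$, respectively. An indecomposable module in $\cM_{>c}$ is either some $P(y)$ with $y>\Si_c$, or it is $>\Si_c$. Hence $\Hom(\cM_{>c},W)=0$ for every module $W\leq\Si_c$. In particular $\Hom(\cM_{>c},\cM_{\leq c})=0$. So extension by zero turns $\cM_{\leq c}$-modules into $\cM$-modules, and it preserves projectives. Define
\[\Theta_c\colon\Db(\cL)\to\Db(\cM_{\leq c})\subseteq\Db(\cM),\qquad \Theta_cW=\RHom_\cL(-,W)|_{\cM_{\leq c}}.\]
This complex is bounded, because almost all terms of a minimal injective resolution are $>\Si_c$. Let $\iota_c\colon\Db(\Si)\to\cT$ be the functor induced by $\Theta_c$ on $\Db(\Si_c)$, and write $\pi_c=\pi_{\Si_c}$.

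\begin{lemma}\label{lem:iota}
Let $W$ be an $\cL$-module.
\begin{enumerate}[label=(\alph*)]
\item If $W\leq\Si_c$ and $\Ext^{>0}(\cM_{\leq c},W)=0$, then $HW\cong\iota_c\pi_cW$ in $\cT$.
\item If $\Si_c<W<Y$ for every indecomposable nonprojective $Y\in\cM_{>c}$, and $W>\Si_c$, then $HW\cong\iota_c\pi_cW$ in $\cT$.
\item The functor $\iota_c$ is fully faithful.
\item Every $\cM$-module lies in the image of some $\iota_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $HW=\Theta_cW$. For $x<\Si_c$ the module $\Theta_cI(x)=HI(x)$ is projective. Now apply Lemma \ref{lem:cut}.

(b) Let $V$ be the cone of the chain map $P\to W$ of Lemma \ref{lem:cut}. Then $HW\cong HV$ in $\cT$, where $H$ is applied termwise. The complex $HV$ is acyclic at $P(y)$ for $y>\Si_c$. It is zero at the other indecomposable modules in $\cM_{>c}$, since these lie to the right of all terms of $V$. On $\cM_{\leq c}$ it computes $\Theta_cV$, by \eqref{eq:forward} and (E2).

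(c) On modules $\leq\Si_c$, the functor $\Theta_c$ is the derived right adjoint of restriction to the projective modules in $\cM_{\leq c}$, and the counit is invertible. So $\Theta_c$ is fully faithful on $\Db(\Si_c)$. Let $V\in\Db(\Si_c)$ and $Z=\Theta_cV$. Since $Z$ vanishes on $\cM_{>c}$, it suffices by (E4) to show that $\RHom(Z,HY)=0$ for all indecomposable $Y\in\cM_{\leq c}$.

We use the formula $\RHom(Z,D\Hom(Y',-))\cong DZ(Y')$ for $Y'\in\cM$. If $Y$ is injective, then $Y=I(x)$ with $x<\Si_c$, and $\RHom(Z,HY)\cong DV(x)=0$. Otherwise $Y=\tau_nY'$ with $Y'\in\cM_{\leq c}$. By \eqref{eq:star}, $\RHom(Z,HY)$ is dual to a shift of the total complex of
\[\RHom(Y',V)\to\Hom(Q_0,V)\to\dots\to\Hom(Q_n,V),\]
which is a shift of $\RHom(\Omega^{n+1}Y',V)$. As $Y'\leq\Si_c$, the restriction of $Q_\bullet$ to $\Si_c$ is a minimal projective resolution over $\Si_c$, so it has length at most $g$. Hence $\Omega^{n+1}Y'<\Si_c$, and (E2) applies.

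(d) Given an $\cM$-module $Z$, choose $c$ such that $Z$ vanishes on $\cM_{\leq c}$. The category $\cM_{>c}$ is block triangular, and its diagonal blocks have finite global dimension by Lemma \ref{lem:gldim}. So there are a bounded complex $U$ over $\cM_{>c}$ and a morphism $HU\to Z$ which is a quasi-isomorphism on $\cM_{>c}$. Its cone is isomorphic to $Z$ in $\cT$, and it is quasi-isomorphic to $\Theta_cU[1]$ by \eqref{eq:forward}. The terms of $U$ are $\geq\Si_c$, so $\Theta_cU\cong\Theta_c(U|_{\Si_c})$ by (E2).
\end{proof}

\subsection{Crossing a block}

\begin{theorem}\label{thm:chain}
Let $\cL$ be a compatible chain which contains $2n+6$ consecutive plain blocks. Then every $\iota_c\colon\Db(\Si)\to\cT(\cL)$ is an equivalence, and for all $x\in\Si$ we have
\[\iota_cS(x)\cong\begin{cases}\bS\,\iota_{c-1}S(x)[1]&\text{if $B_c$ is plain,}\\ \bS^{-1}\bS_n^{-j}\,\iota_{c-1}S(x)[1]&\text{if $B_c$ is reversing, with $j$ as in \textup{(R3)}.}\end{cases}\]
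\end{theorem}

\begin{proof}
Let $B_c$ be plain. Apply Lemma \ref{lem:iota}(a) at $\Si_c$, and Lemma \ref{lem:iota}(b) at $\Si_{c-1}$, to the simple module at $x\in\Si_c$. This gives
\begin{equation}\label{eq:plain}
\iota_cS(x)\cong\iota_{c-1}(\bS S(x))[1].
\end{equation}

Let $B_c$ be reversing. We have $X_a\leq\nu^a\Si^-$, so by Lemma \ref{lem:position} we may apply Lemma \ref{lem:iota}(b) to $X_a$ at $\Si_{c-1}$. The object $\pi_{C^-}X_a$ is $\bS^{-1}S(x)[a]$, computed over $C^-$. Up to the shift, it is obtained from the injective resolution of $S(x)$ by replacing each $I(z)$ by $P(z)$. The functor $\pi_{c-1}$ deletes the terms with $z=v$, and what remains is the same complex for $\Si$. Hence
\[HX_a\cong\iota_{c-1}(\bS^{-1}S(x))[a].\]

Dually, $\pi_cW_{j-1}\cong\bS S(x)[-a]$ by \eqref{eq:last}. We have $W_{j-1}\geq\nu^{-a}\Si^+$, so every indecomposable nonprojective module in $\cM_{\leq c}$ other than $I$ lies to the left of $W_{j-1}$. For $i>0$, (E1) and \eqref{eq:last} give
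\[\Ext^i_\cL(I,W_{j-1})\cong\Hom_{\Db(C^+)}(I,\bS S(x)[i-a])\cong D\Hom_{\Db(C^+)}(S(x)[i-a],I)=0.\]
So Lemma \ref{lem:iota}(a) applies, and
\[HW_{j-1}\cong\iota_c(\bS S(x))[-a].\]

There are short exact sequences $0\to X_e\to J\to X_{e+1}\to0$ with $J$ projective-injective over $\cL$. By Proposition \ref{prop:chain} and \eqref{eq:serre}, it follows that $HX_a[n+1-2a]\cong HW_0\cong\bS_n^{j-1}HW_{j-1}$. Therefore
\begin{equation}\label{eq:reversing}
\iota_c(\bS S(x))\cong\bS_n^{1-j}\,\iota_{c-1}(\bS^{-1}S(x))[n+1].
\end{equation}

By Lemma \ref{lem:iota}(c), the image $\cT_c$ of $\iota_c$ is a thick subcategory of $\cT$. By \eqref{eq:plain} and \eqref{eq:reversing}, we have $\cT_c=\cT_{c-1}$ for a plain block and $\cT_c=\bS_n^{1-j}\cT_{c-1}$ for a reversing block.

Choose a cut $\Si_c$ with $n+3$ plain blocks on each side. For $x\in\Si_c$ the module $S(x)$ lies in $\cZ(\cL)$, and it represents $\iota_cS(x)$. The modules $\tau_nS(x)$ and $\tau_n^-S(x)$ are computed as over $\widehat A$, and they are supported between $\Si_{c-n-1}$ and $\Si_{c+n+1}$. By Lemma \ref{lem:iota}(a) they lie in $\cT_{c+n+2}=\cT_c$. Thus $\bS_n\cT_c=\cT_c$, and so all the images coincide. By Lemma \ref{lem:iota}(d) they equal $\cT$.

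Each $\iota_c$ is therefore an equivalence, and so it commutes with Serre functors. The formulas now follow from \eqref{eq:plain} and \eqref{eq:reversing}.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Deleting vertices}
For vertices $v,v'$ of a triangular algebra $C$ we set
\[L_C(v,v')=\RHom_C(\bS S(v),S(v')).\]

\begin{proposition}\label{prop:delete}
Let $C$ be a triangular algebra all of whose corners are small. Let $v,v'$ be vertices which are either equal, or consecutive with no nonzero morphism between them. Assume that $A=C\setminus\{v,v'\}$ is nonempty, that $A\cup\{v\}$ and $A\cup\{v'\}$ are reversible, and that $L_C(v,v')=0=L_C(v',v)$.
\begin{enumerate}[label=(\alph*)]
\item The blocks $B(A\cup\{v\},v)$ and $B(A\cup\{v'\},v')$ belong to the same slice $\Si$ of $\widehat A$, and each may follow the other in a compatible chain.
\item The algebra $A$ is reversible.
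\end{enumerate}
\end{proposition}

\begin{proof}
(a) In both cases $\Si$ is the interval of $\widehat C$ between $\nu^{-1}\{v,v'\}$ and $\{v,v'\}$. Over $\widehat C$ we have $\rad P(v)\leq\Si$ and $P(v')/\soc P(v')\geq\Si$. These modules restrict to $I|_\Si$ and $R'|_\Si$, respectively. So for $i>0$, (E3) gives
\[\Ext^i_\Si(I|_\Si,R'|_\Si)\cong\Ext^i_{\widehat C}(\Omega S(v),\Omega^{-1}S(\nu^{-1}v'))\cong\Hom(\bS S(v),S(v')[i+1])=0.\]
The same holds with $v$ and $v'$ exchanged.

(b) Let $m=1+10(n+1)$. Let $\cK$ be the chain in which $B_1,\dots,B_m$ are alternately the two blocks of (a), and all other blocks are plain. It agrees with $\widehat A$ up to $\Si_0$, and again from $\Si_m$ on. The functors $\iota_0\pi_\Si$ and $\iota_m\pi_\Si$ are equivalences $\sm\widehat A\to\cT(\cK)$ by Theorem \ref{thm:chain}. By Lemma \ref{lem:iota}(a) and (b), they fix the modules $<\Si_0$ and $>\Si_m$, respectively. On simple modules they differ by $(\bS^{-1}[1])^m\bS_n^{-J}$ for some $J\geq2$. This holds at the vertices of $\Si$ by Theorem \ref{thm:chain}, and hence at all vertices because $\nu\cong\bS[1]$.

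Now renumber the layers on each side, moving layer $0$ outwards by $5(n-1)\geq4n+3$ steps. Then (R1) and (R2) hold. The two equivalences differ by a further factor $(\bS[1])^{10(n-1)}$. By \eqref{eq:balance}, (R3) holds with $j=J+20$.
\end{proof}

The complex $L_C(v,v)$ is often nonzero. We get around this by tensoring with a quiver of type $A$, so that two copies of a vertex can be placed far apart.

\begin{lemma}\label{lem:kunneth}
Let $\Gamma$ and $E$ be triangular algebras, $y$ a vertex of $\Gamma$, and $E'$ a corner of $E$. Let $C$ be the corner of $\Gamma\otimes E$ obtained by deleting the vertices $(y,c)$ with $c\notin E'$. Then for $b,b'\in E'$ we have
\[L_C((y,b),(y,b'))\cong L_\Gamma(y,y)\otimes L_{E'}(b,b').\]
\end{lemma}

\begin{proof}
Write $f^*$ for restriction to a corner, and $f_!$ and $f_*$ for its derived left and right adjoints. The Serre functor of the corner is $f^*\bS f_!$. Hence $L_C(v,v')\cong\RHom(\bS f_!S(v),f_*S(v'))$, and similarly for $E'$.

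The object $S(y)\otimes f_!S(b)$ restricts to $S(y,b)$, and it is left orthogonal to all shifts of the simple modules at the deleted vertices. So it is $f_!S(y,b)$. Dually, $f_*S(y,b')\cong S(y)\otimes f_*S(b')$. The K\"unneth formula gives the result.
\end{proof}

\begin{theorem}\label{thm:reversible}
Let $\Gamma$ be a triangular fractionally Calabi--Yau algebra with $s$ vertices, and let $g=2s+1$. Every corner $A$ of $\Gamma$ is reversible. Moreover, $A=C\setminus\{v\}$ for a reversible algebra $C$ with small corners and $L_C(v,v)=0$.
\end{theorem}

\begin{proof}
After passing to a multiple of $(\ell,m)$, we may assume that $\bS^\ell S(x)\cong S(x)[m]$ for all simple $\Gamma$-modules. Note that $0\leq m\leq\ell s$. Let $h=\ell(n+1)$, and let $E$ be the path algebra of type $A_{h-1}$ with alternating orientation. Paths in the quiver of $\Gamma\otimes E$ have length at most $s$. A slice meets at most two layers, so all corners of $\Gamma\otimes E$ are small.

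\emph{Step 1: $\Gamma\otimes E$ is reversible.} The Coxeter number of $E$ is $h$, so $\bS^h$ acts as $[h-2]$ on the objects of $\Db(E)$. Hence $\bS^h$ acts as $[\mu]$ on the simple $\Gamma\otimes E$-modules, where $\mu=m(n+1)+h-2$. We have $h+\mu\equiv-2$ modulo $n+1$. For $u\equiv-1$ modulo $n+1$, define integers
\[j=\frac{u(h+\mu)-2}{n+1},\qquad p=uh-1-j.\]
Then $p+1+j=uh$ and $1+nj-p=u\mu$. So $(\bS[1])^p$ and $\bS^{-1}\bS_n^{-j}[1]$ agree on simple modules. Since $(h+\mu)/(n+1)<\ell(s+2)<h$, we have $j\geq2$ and $p>8n$ for large $u$. Take for $\cK$ the repetitive category itself, with $\lambda^-=\mathrm{id}$ and $\lambda^+=\nu^p$.

\emph{Step 2: leaves.} Let $E'\subseteq E$ be a connected subquiver with at least two vertices, and let $b$ be one of its ends, with neighbour $b'$. We claim that $L_{E'}(b,b)=0$. By duality we may assume that $S(b)$ is projective over $E'$. Then $\bS S(b)=I(b)$, and $S(b)$ has the injective resolution $I(b)\to I(b')$. The functor $\Hom(I(b),-)$ sends this morphism to an isomorphism, which proves the claim.

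\emph{Step 3: deleting a vertex of $\Gamma$.} Let $\Gamma'$ be a corner of $\Gamma$ containing $A$, such that $\Gamma'\otimes E$ is reversible. Let $y\in\Gamma'\setminus A$ and $A'=(\Gamma'\setminus\{y\})\otimes E$. Let $v=(y,1)$ and $v'=(y,h-1)$ be the vertices over the two ends of $E$.

Delete $(y,h-1),(y,h-2),\dots,(y,2)$ one at a time. By Step 2 and Lemma \ref{lem:kunneth}, Proposition \ref{prop:delete} applies at each deletion, with its two vertices equal. So $A'\cup\{v\}$ is reversible. Starting from the other end, we see that $A'\cup\{v'\}$ is reversible.

The corner of $E$ on its two ends is $\K\times\K$. So for $C=A'\cup\{v,v'\}$, Lemma \ref{lem:kunneth} gives $L_C(v,v')=0=L_C(v',v)$. The vertices $v$ and $v'$ are consecutive in a lexicographic order of $C$. By Proposition \ref{prop:delete}, $A'$ is reversible. By induction, $A\otimes E$ is reversible.

\emph{Step 4: deleting $E$.} For $b=h-1,\dots,2$ in turn, delete the vertices $(z,b)$ with $z\in A$, one at a time. Proposition \ref{prop:delete} applies at each deletion, by Step 2 and by Lemma \ref{lem:kunneth} with the two factors exchanged. What remains is $A$, and the last deletion provides $C$ and $v$.
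\end{proof}

\subsection{Chains and orbit categories}
We need the following result of Darp\"o and Iyama. Recall that $\K$ is algebraically closed.

\begin{theorem}\cite[Theorem 2.14 and Corollary 2.15]{DI}\label{thm:DI}
Let $G\cong\ZZ$ act on a locally bounded category $\cL$, freely on the vertices. The push-down functor induces a bijection from the locally bounded $G$-equivariant $n$-cluster tilting subcategories of $\m\cL$ to the locally bounded $n$-cluster tilting subcategories of $\m(\cL/G)$.
\end{theorem}

If $\cL/G$ is a finite-dimensional algebra, local boundedness means finitely many $G$-orbits of indecomposable modules on the first side, and finitely many indecomposable modules on the second.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $g=2s+1$, so that $n\geq2(g+2)^2$. Choose $C$ and $v$ as in Theorem \ref{thm:reversible}. Let $\cL$ be the periodic chain whose period consists of $4(n+1)$ copies of $B(C,v)$ followed by $4(n-1)$ plain blocks. It is compatible by Proposition \ref{prop:delete}(a). By Theorem \ref{thm:chain} we may identify $\cT(\cL)$ with $\Db(\Si)\simeq\Db(A)$ through $\iota_0$.

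Let $\varphi$ be the translation of $\cL$ by one period. Then $\varphi\iota_0\cong\iota_{8n}$. By Theorem \ref{thm:chain} and \eqref{eq:balance}, there is $J>0$ such that the autoequivalence $\psi=\bS_n^J\varphi$ of $\Db(\Si)$ fixes every simple module. Hence $\psi$ also fixes every indecomposable projective module. Derived equivalences of triangular algebras are standard \cite[Theorem 1.1]{Che}. So $\psi$ is the twist by an automorphism of $\Si$, which we may choose to fix the vertices.

Choose $r>0$ such that the $r$-th power of this automorphism lies in the identity component of the group of automorphisms fixing the vertices. We claim that $\psi^rX\cong X$ whenever $\Hom(X,X[1])=0$. Represent $X$ by a bounded complex of projective modules. Its orbit in the variety of differentials on the same graded module is open \cite{HS}, so it is the dense orbit of an irreducible component. A connected group of algebra automorphisms permutes the orbits and preserves each component. This proves the claim. Therefore
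\begin{equation}\label{eq:deck}
\varphi^rX\cong\bS_n^{-rJ}X\quad\text{whenever }\Hom(X,X[1])=0.
\end{equation}

Let $G=\langle\varphi^r\rangle$ and $\La=\cL/G$. Every $n$-cluster tilting subcategory of $\m\cL$ lies between $\cM(\cL)$ and $\cZ(\cL)$. By Proposition \ref{prop:IS}(a), a subcategory between these two equals both of its $\Ext^{1\sim n-1}$-orthogonals in $\m\cL$ if and only if its image does so in $\cT(\cL)$. Such a subcategory of $\cT(\cL)$ is $\bS_n$-invariant by Serre duality; compare \cite{IY}. By \eqref{eq:deck} it is $G$-equivariant, and it has finitely many $G$-orbits if and only if it has finitely many $\bS_n$-orbits.

When there are finitely many orbits, functorial finiteness is automatic. In $\m\cL$ this holds because modules have finite support. In $\Db(\Si)$ it holds because $n>g$, so that $\Hom(X,\bS_n^uY)=0$ for almost all $u$. Theorem \ref{thm:DI} now gives the bijection.

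The module $M_0$ is the push-down of a set of representatives for the $G$-orbits of indecomposable modules in $\cM(\cL)$. By \eqref{eq:deck}, an $\bS_n$-orbit $\mathcal O$ in $\cU$ consists of $rJ$ orbits of $G$. By \eqref{eq:serre}, their push-downs form one periodic $\tau_n$-orbit, and $M_{\mathcal O}$ is its direct sum. Distinct $G$-orbits of indecomposable modules have nonisomorphic push-downs, so $M_{\mathcal O}$ determines $\mathcal O$.
\end{proof}

\section{Concrete examples}\label{sec:examples}

It remains to find corners of fractionally Calabi--Yau algebras.

\begin{proposition}\label{prop:embedding}
Let $N$ be the quotient of the incidence algebra of a finite poset $(V,\preceq)$ by an ideal contained in the radical. Let $G$ be a finite group, of order invertible in $\K$, which acts freely on the poset and preserves the ideal. Then the orbit algebra $N/G$ is a corner of a triangular fractionally Calabi--Yau algebra.
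\end{proposition}

\begin{proof}
Let $T$ be the ordered category on $1<2<3$ with $T(1,2)=T(2,3)=\K$ and $T(1,3)=0$. It is derived equivalent to a quiver of type $A_3$. Let $Z$ be the set of pairs $(x,y)$ with $N(x,y)=0$. For each such pair we define an order-preserving map $f_{xy}\colon V\to\{1,2,3\}$.
\begin{itemize}
\item If $x\not\preceq y$, let $f_{xy}(z)=2$ for $z\succeq x$, and $f_{xy}(z)=1$ otherwise.
\item If $x\prec y$, let $f_{xy}(z)=1$ for $z\preceq x$, $f_{xy}(z)=3$ for $z\succeq y$, and $f_{xy}(z)=2$ otherwise.
\end{itemize}
Then $T(f_{xy}x,f_{xy}y)=0$, while $T(f_{xy}z,f_{xy}w)\neq0$ whenever $N(z,w)\neq0$. So these maps define a fully faithful functor from $N$ to the fractionally Calabi--Yau algebra $\Gamma_0=T^{\otimes Z}$. This functor is equivariant when $G$ permutes the tensor factors.

Let $\Gamma$ be the basic algebra of the skew group algebra $\Gamma_0\rtimes G$. Since $G$ acts freely on $V$, the algebra $N/G$ is a corner of $\Gamma$. The radical of $\Gamma_0\rtimes G$ is $(\rad\Gamma_0)\rtimes G$, and it raises the sum of the coordinates of a vertex. Hence $\Gamma$ is triangular. Finally, induction from $\Gamma_0$ is both left and right adjoint to restriction, so it commutes with the Serre functors. Thus $\bS^\ell\Gamma_0\cong\Gamma_0[m]$ implies $\bS^\ell\Gamma\cong\Gamma[m]$.
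\end{proof}

\begin{example}\label{ex:monomial}
Let $Q$ be a finite acyclic quiver, $p$ a prime invertible in $\K$, and $G=(\ZZ/p)^{Q_1}$. Grade each arrow by the corresponding basis vector. Distinct parallel paths use distinct sets of arrows, so they have distinct degrees. Hence the associated Galois covering of $Q$ has no distinct parallel paths, and its path algebra is an incidence algebra. By Proposition \ref{prop:embedding}, Theorem \ref{thm:main} applies to $\K Q$ and to every quotient of $\K Q$ by an admissible ideal generated by paths.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:quivers}]
Apply Theorem \ref{thm:main} to $A=\K Q$, using Example \ref{ex:monomial}. By the definition of the orbit category, basic $n$-cluster tilting objects of $\cC_n(Q)$ correspond to $n$-cluster tilting subcategories of $\Db(\K Q)$ with finitely many $\bS_n$-orbits.
\end{proof}

\begin{example}
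Taking $G$ trivial in Proposition \ref{prop:embedding}, we see that Theorem \ref{thm:main} applies to the incidence algebra of every finite poset.
\end{example}

\begin{example}
Let $A$ be the Beilinson algebra of $\mathbb P^d$. Grade it by $(\ZZ/q)^{d+1}$ using the exponents of monomials, where $q>d$ is invertible in $\K$. Distinct monomials of degree at most $d$ have distinct degrees in this grading, so the covering is an incidence algebra. Hence for all large $n$ there is a finite-dimensional algebra whose basic $n$-cluster tilting modules correspond to the $n$-cluster tilting subcategories of $\Db(\operatorname{coh}\mathbb P^d)$ with finitely many $\bS_n$-orbits.
\end{example}

\end{document}
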